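\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks,citecolor=teal,linkcolor=teal]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\Hbar}{\overline{H}}
\newcommand{\Hred}{\widetilde{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}
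\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\IH}{IH}

\begin{document}

\title[Sums of disjoint monomials]{Short proofs for the Hodge theory and $K$-stability of sums of disjoint monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Hyunsuk Kim's theorems on the cohomology, the automorphisms and the $K$-polystability of
$$\{x_{11}\cdots x_{1d}+\ldots+x_{l1}\cdots x_{ld}=0\}\subset\PP^{ld-1}.$$
$K$-polystability comes from the observation that the quotient by the permutations of the variables of one monomial is a weighted projective space. The singular cohomology is computed by a linear projection, and the intersection cohomology by Poincar\'e duality. No vanishing cycles are needed.
\end{abstract}

\maketitle

\section{Introduction}

This article gives simpler proofs of the three theorems of \cite{Kim}. They concern the hypersurfaces
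$$X_{l,d}=\{x_{11}\cdots x_{1d}+\ldots+x_{l1}\cdots x_{ld}=0\}\subset\PP^{ld-1}$$
and, more generally, the effect of adding such monomials to a given equation. These examples come from Park's study of GIT stability and period maps \cite{Park}, where $X_{l,d}$ plays the role that the toric boundary plays for Calabi--Yau hypersurfaces. See \cite[\S1]{Kim} for this background.

We work over $\CC$, cohomology has rational coefficients, and $l\geq1$, $d\geq2$. (For $d=1$ the hypersurfaces are linear spaces.) For a hypersurface $X\subset\PP^N$, let $\Hbar^k(X)$ be the cokernel of $H^k(\PP^N)\to H^k(X)$. Define integers $a_j$ by
$$\sum_j a_jq^j=\Bigg(\sum_{j=0}^{d-2}\binom{d-1}{j}q^j\Bigg)^l.$$

\begin{theo}[{\cite[Theorem 1.1]{Kim}}]\label{theo:append}
Let $X=\{f(x)=0\}\subset\PP^{m+1}$ be any hypersurface of degree $d$, and let
$$Y=\{f(x)+y_{11}\cdots y_{1d}+\ldots+y_{l1}\cdots y_{ld}=0\}\subset\PP^{m+1+ld}.$$
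For every $i$ there is an isomorphism of mixed Hodge structures
$$\Hbar^{m+ld+i}(Y)\simeq\bigoplus_{0\leq j\leq i}\Hbar^{m+i-j}(X)(-l-j)^{\oplus a_j}.$$
For smooth $X$, the right-hand side is $H^m_{\mathrm{prim}}(X)(-l-i)^{\oplus a_i}$.
\end{theo}

The next statement needs some more notation. Let $\widetilde T\subset\mathrm{GL}_{ld}(\CC)$ be the torus of diagonal matrices $(\lambda_{ij})$ for which $\prod_j\lambda_{ij}$ is independent of $i$, and put
$$G=(\widetilde T/\CC^*)\rtimes(\fS_d^l\rtimes\fS_l)\subset\mathrm{PGL}_{ld}(\CC).$$
Here $\fS_d^l$ permutes the variables within each monomial and $\fS_l$ permutes the monomials. Write $[k]_q=(q^k-1)/(q-1)$, and let $\tau_{<c}$ retain the terms of degree $<c$ of a polynomial in $q$. For $\bfr=(r_1,\ldots,r_l)\in\ZZ_{\geq1}^l$, put $|\bfr|=\sum r_i$ and
$$b_\bfr=(-1)^{|\bfr|}(1-q)\,q^{l-1}\prod_{i=1}^l[r_i-1]_q.$$

\begin{theo}[{\cite[Theorem 1.5, Propositions 4.8 and 5.1]{Kim}}]\label{theo:main}
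Let $X=X_{l,d}$.
\begin{enumerate}
\item If $d\geq3$ and $(l,d)\neq(1,3)$, then $\Aut(X)=G$.
\item For every $i$, we have $\Hbar^{ld-2+i}(X)\simeq\QQ(-(l-1+i))^{\oplus a_i}$.
\item The intersection cohomology of $X$ is pure of Hodge--Tate type, and
\begin{align*}
\sum_i\dim\IH^{2i}(X)\,q^i={}&[ld-1]_q+q^{l-1}\big(q^{d-1}-(q-1)^{d-1}\big)^l\\
&+\sum_{\bfr\in\{2,\ldots,d\}^l}\binom{d}{r_1}\cdots\binom{d}{r_l}\,[ld-|\bfr|]_q\;\tau_{<|\bfr|/2}(b_\bfr).
\end{align*}
\end{enumerate}
\end{theo}

Collecting the terms with given $\nu_k=\#\{i:r_i=k\}$ turns (3) into the formula as it is written in \cite[Proposition 4.8]{Kim}.

\begin{rema}
The restriction in (1) is not stated in \cite{Kim}, but it is necessary. For $d=2$ and $l\geq2$, $X$ is a smooth quadric, with automorphism group $\mathrm{PO}_{2l}(\CC)$. The varieties $X_{1,2}$ and $X_{1,3}$ are a pair of points and a triangle, with automorphism groups $\fS_2$ and $(\CC^*)^3\rtimes\fS_3$.
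\end{rema}

\begin{exam}[Cubics]
For the fourfold $X_{2,3}$, the formula in (3) gives $1+5q+6q^2+5q^3+q^4$. For the sevenfold $X_{3,3}$, it gives $1+q+9q^2+16q^3+16q^4+9q^5+q^6+q^7$.
\end{exam}

Kim derives the cohomological statements from the Thom--Sebastiani theorem for mixed Hodge modules. For (3), he combines it with the monodromy weight filtration of a normal crossing divisor and with $\mathfrak{sl}_2$-theory, and his proof of (1) depends on that calculation.

We use instead that the equation is linear in the last variable of each monomial. Theorem \ref{theo:append} then follows by comparing two long exact sequences. This is an elementary version of the \emph{dimensional reduction} used in Donaldson--Thomas theory \cite{BBS}, \cite[Appendix A]{Dav}. For (3) we use the duality argument of Kazhdan and Lusztig \cite{KL} (see also \cite{DL,Pro}). The point is that in our case their recursion is solved by the binomial theorem. Part (1) follows by factoring the Hessian, a known device for equations of this kind; see for example \cite{Kay,GST}.

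The last theorem concerns the range $l\geq2$, in which $X_{l,d}$ is Fano.

\begin{theo}[{\cite[Theorem 1.8]{Kim}}]\label{theo:K}
If $l\geq2$, then $X_{l,d}$ is $K$-polystable.
\end{theo}

Like Kim, we use Zhuang's equivariant criterion \cite{Zhu} and the $K$-semistability of projective space. Kim passes to the torus quotient $\PP^{l-2}$, an approach related to \cite{Sus,Cab}. He classifies the $G$-invariant valuations, and computes their volume functions from a chamber decomposition of the weight cone and asymptotic counts of lattice points.

We replace all of these steps by one observation. Let $\fS_d$ permute the variables of the last monomial. That monomial is one of the elementary symmetric functions, so the equation of $X_{l,d}$ eliminates it from the ring of invariants:
$$X_{l,d}/\fS_d\simeq\PP(\underbrace{1,\ldots,1}_{(l-1)d},1,2,\ldots,d-1).$$
The right-hand side is also a finite quotient of $\PP^{ld-2}$, and through it the valuative inequality for $\PP^{ld-2}$ passes to the $G$-invariant valuations on $X_{l,d}$.

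The use of Galois covers is modelled on the case of Fermat hypersurfaces \cite{Tia,AGP}, \cite[Corollary 4.17]{Zhu}. Further results on finite covers are in \cite{Der,Fuj19b,LZ,CDD}, and certain smooth sums of forms in disjoint variables are treated in \cite[\S18.2]{LX}.

\begin{rema}
Kim's longer arguments give information beyond the statements above. They determine the weight graded pieces of the constant Hodge module on $X_{l,d}$, and they bound the $G$-equivariant stability threshold from below by $\frac{ld-1}{l-1}$, whereas our bound is $\frac{ld-1}{ld-d}$. We do not revisit his results on GIT stability and on the local structure of the $K$-moduli space.
\end{rema}

\noindent\textbf{Organization of the paper.}
The general results that we use are stated in \S2. Theorems \ref{theo:append} and \ref{theo:main}(2) are proved in \S3, Theorem \ref{theo:main}(3) in \S4, and Theorems \ref{theo:main}(1) and \ref{theo:K} in \S5. These three sections are independent of one another.

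\section{Preliminaries}

\subsection{Weights on intersection cohomology}\label{sec:weights}
For a finite-dimensional graded mixed Hodge structure $H^\bullet$, put
$$\chi(H^\bullet)=\sum_{k,i,j}(-1)^kh^{i,j}(H^k)\,\xi^i\eta^j\in\ZZ[\xi^{\pm1},\eta^{\pm1}],\qquad q=\xi\eta.$$
The \emph{weight} of $\xi^i\eta^j$ is $i+j$, and a bar denotes the substitution $(\xi,\eta)\mapsto(\xi^{-1},\eta^{-1})$. The Hodge--Deligne polynomial $\chi_c(V)=\chi(H_c^\bullet(V))$ is additive in $V$ and multiplicative in Zariski locally trivial fibrations, and $\chi_c(\CC)=q$.

For an affine cone $C$ of pure dimension $n$, let $\IH_0^k(C)$ be the stalk of $\mathcal H^{k-n}\IC_C$ at the vertex, and put
$$Q(C)=\chi(\IH_0^\bullet(C))-1.$$
We need the following formal consequences of the fact that $\IC$ underlies a pure, self-dual Hodge module \cite[\S4.5]{Sai}.
\begin{enumerate}
\item[(a)] If $V$ is projective, then $\IH^k(V)$ is pure of weight $k$.
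\item[(b)] All terms of $Q(C)$ have weight $<n$. Indeed, for $n>0$ the group $\IH_0^k(C)$ has weights $\leq k$ and vanishes for $k\geq n$, while $Q(C)=0$ for $n=0$.
\item[(c)] We have $\chi(\IH_c^\bullet(C))=q^n\big(1+\overline{Q(C)}\big)$. This is Poincar\'e duality, since for a cone the restriction $\IH^\bullet(C)\to\IH_0^\bullet(C)$ is an isomorphism.
\item[(d)] Let $V$ be of pure dimension, and smooth outside finitely many disjoint, smooth, locally closed subvarieties $O_j$. Suppose that each $O_j$ has a Zariski neighbourhood of the form $C_j\times O_j$, with $C_j$ an affine cone, in which it lies as $\{0\}\times O_j$. Then
$$\chi(\IH_c^\bullet(V))=\chi_c(V)+\sum_j\chi_c(O_j)\,Q(C_j).$$
This is the additivity of compactly supported cohomology, as the restriction of $\IC_V[-\dim V]$ to $O_j$ is constant with fibre $\IH_0^\bullet(C_j)$.
\end{enumerate}

\subsection{The affine Milnor fibre}
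For a nonempty smooth variety $V$ of pure dimension $n$, let $\Hred_c^\bullet(V)\subset H_c^\bullet(V)$ be the kernel of the trace map. It differs from $H_c^\bullet(V)$ only in degree $2n$. By the K\"unneth formula, the nonzero groups for a torus of dimension $d-1$ are
\begin{equation}\label{eq:torus}
\Hred_c^{d-1+j}\big((\CC^*)^{d-1}\big)\simeq\QQ(-j)^{\oplus\binom{d-1}{j}},\qquad0\leq j\leq d-2.
\end{equation}

For a nonzero form $f$ of degree $d$ on $\CC^{m+2}$, let $M_f=\{f=1\}$. Euler's identity shows that $df$ vanishes nowhere on $M_f$. The group $\mu_d$ acts freely on $M_f$ by scalars, and the quotient is the complement $U$ of $X=\{f=0\}$ in $\PP^{m+1}$. The next lemma is well known.

\begin{lemm}\label{lemm:milnor}
There are isomorphisms of mixed Hodge structures
$$\Hbar^k(X)\simeq\Hred_c^{k+1}(U)\simeq\Hred_c^{k+1}(M_f)^{\mu_d}.$$
These groups vanish for $k<m$.
\end{lemm}
\begin{proof}
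The long exact sequence of $X\subset\PP^{m+1}$ identifies $\Hbar^k(X)$ with the kernel of $H_c^{k+1}(U)\to H^{k+1}(\PP^{m+1})$. In degree $2m+2$ this map is the trace. In lower degrees it is zero, because there the cohomology of $\PP^{m+1}$ injects into that of $X$. The second isomorphism holds because $U=M_f/\mu_d$, and the vanishing holds because $U$ is smooth and affine of dimension $m+1$.
\end{proof}

\subsection{Valuative criterion for $K$-stability}
Let $V$ be a normal projective variety of dimension $n$ with $K_V$ $\QQ$-Cartier, and let $L$ be an ample $\QQ$-divisor. A divisorial valuation has the form $v=c\ord_E$, where $c>0$ and $E$ is a prime divisor on a normal projective birational model $\mu\colon V'\to V$. We put
$$A_V(v)=c\big(1+\ord_E(K_{V'}-\mu^*K_V)\big),\qquad S(L;v)=\frac{1}{L^n}\int_0^\infty\vol\Big(\mu^*L-\frac tcE\Big)\,dt.$$
Note that $S(kL;v)=kS(L;v)$. Projective space carries the Fubini--Study metric and so is $K$-semistable. By the Fujita--Li criterion \cite{Fuj19a,Li}, this means that
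\begin{equation}\label{eq:Pn}
A_{\PP^n}(v)\geq(n+1)\,S(\cO_{\PP^n}(1);v)
\end{equation}
for every divisorial valuation $v$. The only other result on $K$-stability that we use is the following.

\begin{theo}[{\cite[Corollary 4.14]{Zhu}}]\label{theo:zhuang}
Let a reductive group $G$ act on a klt Fano variety $V$. If there is $\delta>1$ such that $A_V(v)\geq\delta\,S(-K_V;v)$ for every $G$-invariant divisorial valuation $v$, then $V$ is $K$-polystable.
\end{theo}

\section{Singular cohomology}

\begin{proof}[Proof of Theorem \ref{theo:append}]
Write the equation of $Y$ as
$$F=f(x)+\sum_{i=1}^lg_i\,y_{id},\qquad g_i=y_{i1}\cdots y_{i,d-1}.$$
Let $B=\CC^{l(d-1)}$ have the coordinates $y_{ij}$ with $j<d$, and let $p\colon M_F\to B$ be the projection. Put
$$Z=\{g_1=\ldots=g_l=0\}=D^l\subset B,$$
where $D\subset\CC^{d-1}$ is the union of the coordinate hyperplanes.

Where $g_i\neq0$, we can solve $F=1$ for $y_{id}$. Hence $M^\circ=p^{-1}(B\setminus Z)$ is a locally trivial bundle over $B\setminus Z$ with fibre $\CC^r$, where $r=m+1+l$. Its complement is
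$$M'=p^{-1}(Z)=Z\times\CC^l\times M_f.$$
The morphism $p$ is also smooth at the points of $M'$, since $df\neq0$ there. Integration along the fibres of $p$ therefore gives a map of long exact sequences
$$\begin{tikzcd}[column sep=small]
\cdots\ar[r]&H_c^k(M^\circ)\ar[r]\ar[d,"\simeq"]&H_c^k(M_F)\ar[r]\ar[d,"\alpha"]&H_c^k(M')\ar[r]\ar[d,"\beta"]&\cdots\\
\cdots\ar[r]&H_c^{k-2r}(B\setminus Z)\ar[r]&H_c^{k-2r}(B)\ar[r]&H_c^{k-2r}(Z)\ar[r]&\cdots.
\end{tikzcd}$$
As the left vertical arrow is bijective for all $k$, we get a Mayer--Vietoris sequence
$$\cdots\to H_c^k(M_F)\to H_c^k(M')\oplus H_c^{k-2r}(B)\to H_c^{k-2r}(Z)\to\cdots.$$
Under the K\"unneth isomorphism, $\beta$ is the identity of $H_c^\bullet(Z)$ tensored with the trace of $\CC^l\times M_f$, so it is surjective in all degrees. The sequence thus breaks into short exact sequences, and restriction to $M'$ maps $\ker\alpha$ isomorphically onto $\ker\beta$. Since $B$ is an affine space, $\ker\alpha=\Hred_c^\bullet(M_F)$. We conclude that
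\begin{equation}\label{eq:reduction}
\Hred_c^\bullet(M_F)\simeq H_c^\bullet(Z\times\CC^l)\otimes\Hred_c^\bullet(M_f).
\end{equation}

This isomorphism is a restriction map, so it respects the mixed Hodge structures and the action of $\mu_d$. The action on $H_c^\bullet(Z\times\CC^l)$ is trivial, because it comes from an action of the connected group $\CC^*$ on $Z\times\CC^l$. The long exact sequence of $D\subset\CC^{d-1}$ gives $H_c^k(D)\simeq\Hred_c^{k+1}((\CC^*)^{d-1})$. By \eqref{eq:torus} and the K\"unneth formula,
$$H_c^{ld+j}(Z\times\CC^l)\simeq\QQ(-l-j)^{\oplus a_j}\qquad\text{for all }j.$$
Now take $\mu_d$-invariants in degree $m+ld+i+1$ of \eqref{eq:reduction}, and apply Lemma \ref{lemm:milnor} to $X$ and $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}(2)]
The complement of $X_{1,d}$ is $(\CC^*)^{d-1}$, so the case $l=1$ follows from Lemma \ref{lemm:milnor} and \eqref{eq:torus}. For $l\geq2$, apply Theorem \ref{theo:append} to $X_{1,d}$, with $l-1$ added monomials.
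\end{proof}

\section{Intersection cohomology}

The singularities of $X_{l,d}$ are modelled on the cones
$$C_\bft=\Big\{\sum_{i=1}^lx_{i1}\cdots x_{it_i}=0\Big\}\subset\CC^{|\bft|},\qquad\bft\in\ZZ_{\geq1}^l.$$
We first determine $Q_\bft=Q(C_\bft)$ and then sum over the strata of $X_{l,d}$. All multi-indices in this section lie in $\ZZ_{\geq1}^l$. They are compared componentwise, and $\binom{\bft}{\bfs}=\prod_i\binom{t_i}{s_i}$.

\subsection{The local contributions}

\begin{prop}\label{prop:local}
We have $Q_\bft=\sum_{\bfr\leq\bft}\binom{\bft}{\bfr}\,\tau_{<|\bfr|/2}(b_\bfr)$.
\end{prop}

The only geometric quantity that has to be computed is $\chi_c(C_\bft)$.

\begin{lemm}\label{lemm:count}
Let $z_\bft=\prod_i\big(q^{t_i-1}-(q-1)^{t_i-1}\big)$. Then
$$q^{|\bft|-1}-\chi_c(C_\bft)=(1-q)\,q^{l-1}z_\bft=\sum_{\bfr\leq\bft}\binom{\bft}{\bfr}q^{|\bft|-|\bfr|}\,b_\bfr.$$
\end{lemm}
\begin{proof}
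Project $C_\bft$ to $\CC^{|\bft|-l}$ by forgetting the variables $x_{it_i}$. The locus where the coefficients of all these variables vanish has $\chi_c=z_\bft$. The fibre is $\CC^l$ over this locus and $\CC^{l-1}$ elsewhere. So $\chi_c(C_\bft)=q^lz_\bft+q^{l-1}(q^{|\bft|-l}-z_\bft)$, which is the first equality. The second follows by multiplying, for $t=t_1,\ldots,t_l$, the identities
\[\sum_{r=1}^t\binom tr(-1)^rq^{t-r}[r-1]_q=\frac{-q^{t-1}-\big((q-1)^t-q^t\big)}{q-1}=q^{t-1}-(q-1)^{t-1}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Choose nonempty subsets $J_i\subset\{1,\ldots,t_i\}$, of sizes $s_i$. Let $O_J\simeq(\CC^*)^{|\bft|-|\bfs|}$ be the set of points at which $x_{ij}=0$ exactly when $j\in J_i$. On the open set where the remaining coordinates are invertible, absorb their product in the $i$-th monomial into one of the variables $x_{ij}$ with $j\in J_i$. This identifies a neighbourhood of $O_J$ in $C_\bft$ with $C_\bfs\times O_J$. At a point of $C_\bft$ lying in no $O_J$, some monomial is nonzero, so $C_\bft$ is smooth there. Thus (c) and (d) of \S\ref{sec:weights} give
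\begin{equation}\label{eq:duality}
q^{|\bft|-1}\big(1+\overline{Q_\bft}\big)=\chi_c(C_\bft)+\sum_{\bfs\leq\bft}\binom{\bft}{\bfs}(q-1)^{|\bft|-|\bfs|}Q_\bfs.
\end{equation}

Define $\kappa_\bfr$ recursively by $Q_\bft=\sum_{\bfr\leq\bft}\binom{\bft}{\bfr}\kappa_\bfr$. By the binomial theorem,
\begin{equation}\label{eq:binomial}
\sum_{\bfs\leq\bft}\binom{\bft}{\bfs}(q-1)^{|\bft|-|\bfs|}Q_\bfs=\sum_{\bfr\leq\bft}\binom{\bft}{\bfr}q^{|\bft|-|\bfr|}\kappa_\bfr.
\end{equation}
Substituting this and Lemma \ref{lemm:count} into \eqref{eq:duality}, we get
$$\sum_{\bfr\leq\bft}\binom{\bft}{\bfr}q^{|\bft|-|\bfr|}\big(\kappa_\bfr-q^{|\bfr|-1}\overline{\kappa_\bfr}-b_\bfr\big)=0\qquad\text{for all }\bft.$$
The system is unitriangular, so $b_\bfr=\kappa_\bfr-q^{|\bfr|-1}\overline{\kappa_\bfr}$ for all $\bfr$.

Now $\kappa_\bfr$ is an integer combination of the $Q_\bfs$ with $\bfs\leq\bfr$. By (b) its terms have weight $<|\bfr|-1$, and then those of $q^{|\bfr|-1}\overline{\kappa_\bfr}$ have weight $\geq|\bfr|$. Hence $\kappa_\bfr$ is the part of $b_\bfr$ of weight $<|\bfr|$, which is $\tau_{<|\bfr|/2}(b_\bfr)$.
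\end{proof}

\subsection{Intersection cohomology of $X_{l,d}$}

\begin{proof}[Proof of Theorem \ref{theo:main}(3)]
Let $\bfd=(d,\ldots,d)$, so that $C_\bfd$ is the cone over $X$. By Lemma \ref{lemm:count},
$$\chi_c(X)=\frac{\chi_c(C_\bfd)-1}{q-1}=[ld-1]_q+q^{l-1}z_\bfd.$$
For $\bfs\neq\bfd$, the stratum $O_J/\CC^*$ of $X$ has a neighbourhood $C_\bfs\times(O_J/\CC^*)$, as one sees by setting one invertible coordinate equal to $1$ in the construction above. By (d) and \eqref{eq:binomial},
\begin{align*}
\chi(\IH^\bullet(X))-\chi_c(X)&=\frac1{q-1}\Bigg(\sum_{\bfs\leq\bfd}\binom{\bfd}{\bfs}(q-1)^{ld-|\bfs|}Q_\bfs-Q_\bfd\Bigg)\\
&=\sum_{\bfr\leq\bfd}\binom{\bfd}{\bfr}[ld-|\bfr|]_q\,\kappa_\bfr.
\end{align*}
Here $\kappa_\bfr=\tau_{<|\bfr|/2}(b_\bfr)$, which is zero if some $r_i=1$. So $\chi(\IH^\bullet(X))$ is the polynomial in the statement. By (a), no cancellation occurs in $\chi(\IH^\bullet(X))$. As it is a polynomial in $q$, the odd intersection cohomology vanishes, and $\IH^{2i}(X)$ is of type $(i,i)$ with dimension the coefficient of $q^i$.
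\end{proof}

\section{$K$-polystability}

In this section $X=X_{l,d}$, its equation is $F$, and $n=ld-2$ is its dimension. The group $G$ acts on $X$. It is reductive, since its identity component is a torus.

\subsection{Automorphism group of $X$}
This subsection is not needed for Theorem \ref{theo:K}.

\begin{proof}[Proof of Theorem \ref{theo:main}(1)]
The Hessian matrix of $z=y_1\cdots y_d$ has zero diagonal and off-diagonal entries $z/(y_jy_k)$, so its determinant is $(-1)^{d-1}(d-1)z^{d-2}$. The Hessian determinant of $F$ is therefore a nonzero multiple of $\prod_{i,j}x_{ij}^{d-2}$. An invertible linear map preserving $F$ up to a scalar also preserves this product up to a scalar. Since $d\geq3$, unique factorization shows that the map is a permutation of the variables composed with a diagonal matrix. The permutation must permute the $l$ monomials of $F$, and the diagonal matrix must scale them equally. Hence $G$ is the group of linear automorphisms of $X$.

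It remains to see that all automorphisms are linear. If $n\geq3$, then $\mathrm{Pic}(X)=\ZZ\cdot\cO_X(1)$ by the Grothendieck--Lefschetz theorem \cite[Expos\'e XII, Corollaires 3.6 and 3.7]{SGA2}, and $X$ is embedded by the complete linear system of the ample generator.

The only other case is $X_{1,4}$, a union of four planes. After composing with a permutation, an automorphism preserves each plane and each coordinate line, so it is diagonal on each plane. Say it multiplies $x_{1j}/x_{1k}$ by $c_{jk}$ on the line through the $j$-th and $k$-th coordinate points. Any three coordinate points span one of the planes, so $c_{ij}c_{jk}=c_{ik}$. Thus $c_{jk}=\lambda_j/\lambda_k$ for some $\lambda_j$, and the automorphism is diagonal.
\end{proof}

\subsection{Valuations and finite quotients}
The following comparison is standard; compare \cite{Fuj19b} and \cite[\S3]{LZ}. We will use its inequalities for $\PP^n$ and its equalities for $X$. Recall that in a finite extension of function fields, divisorial valuations restrict and extend to divisorial valuations.

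\begin{lemm}\label{lemm:quotient}
Let $\pi\colon V\to W=V/\Gamma$ be the quotient of a normal projective variety by a finite group, with $K_V$ and $K_W$ $\QQ$-Cartier. Let $L$ be an ample $\QQ$-divisor on $W$, let $v$ be a divisorial valuation on $V$, and let $w=v|_{\CC(W)}$. Then:
\begin{enumerate}
\item $A_V(v)\leq A_W(w)$, with equality if $\pi$ is \'etale at some point of the center of $v$;
\item $S(\pi^*L;v)\geq S(L;w)$, with equality if $v$ is $\Gamma$-invariant.
\end{enumerate}
\end{lemm}
\begin{proof}
Choose a smooth projective model $W'\to W$ on which $w$ is centered at a divisor $E_0$. Let $\pi'\colon V'\to W'$ be the normalization of $W'$ in $\CC(V)$; it is a birational model over $V$. The components of $\pi'^*E_0$ form one $\Gamma$-orbit. One of them, say $E$, with multiplicity $e$, is the center of $v$. After scaling, $v=\ord_E$ and $w=e\ord_{E_0}$.

Write $K_V=\pi^*K_W+R$, with $R\geq0$ the ramification divisor. Near the generic point of $E$ we have $K_{V'}=\pi'^*K_{W'}+(e-1)E$. Comparing the two formulas gives $A_W(w)=A_V(v)+v(R)$, which proves (1).

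Next, $eE\leq\pi'^*E_0$, with equality if $v$ is invariant. Writing $L$ also for its pullback to $W'$, we get for $t\geq0$
$$\vol(\pi'^*L-tE)\geq\vol\Big(\pi'^*\Big(L-\frac teE_0\Big)\Big)=\deg\pi\cdot\vol\Big(L-\frac teE_0\Big),$$
again with equality if $v$ is invariant. The last step follows from the projection formula, because $\pi'_*\cO_{V'}$ lies between $\cO(-H)^{\oplus\deg\pi}$ and $\cO(H)^{\oplus\deg\pi}$ for a sufficiently ample divisor $H$. To get (2), integrate and divide by $(\pi^*L)^{\dim V}=\deg\pi\cdot L^{\dim W}$.
\end{proof}

\begin{coro}\label{coro:wps}
Let $P=\PP(c_0,\ldots,c_n)$ be a weighted projective space. Every divisorial valuation $w$ on $P$ satisfies $A_P(w)\geq(n+1)\,S(\cO_P(1);w)$.
\end{coro}
\begin{proof}
The map $[u_0:\ldots:u_n]\mapsto[u_0^{c_0}:\ldots:u_n^{c_n}]$ presents $P$ as the quotient of $\PP^n$ by $\prod_i\mu_{c_i}$, and it pulls the $\QQ$-line bundle $\cO_P(1)$ back to $\cO_{\PP^n}(1)$. Let $v$ extend $w$. By Lemma \ref{lemm:quotient} and \eqref{eq:Pn},
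\[A_P(w)\geq A_{\PP^n}(v)\geq(n+1)\,S(\cO_{\PP^n}(1);v)\geq(n+1)\,S(\cO_P(1);w).\qedhere\]
\end{proof}

This inequality also follows from the toric computation in \cite[\S7]{BJ}.

\subsection{$K$-polystability of $X$}
Assume $l\geq2$. For completeness, we recall why $X$ is a klt Fano variety. Scaling the last $l-2$ monomials to zero degenerates $X$ isotrivially to $\{x_{11}\cdots x_{1d}+x_{21}\cdots x_{2d}=0\}\subset\PP^{ld-1}$. This hypersurface is smooth in codimension one and has a dense torus orbit. So it is a normal toric variety, and it has rational singularities. These persist under small deformations \cite{Elk}, and rational Gorenstein singularities are canonical \cite[Corollary 5.24]{KM}. Hence $X$ is canonical, and $-K_X=\cO_X(ld-d)$ is ample.

\begin{proof}[Proof of Theorem \ref{theo:K}]
Let $\Gamma=\fS_d\subset G$ permute $x_{l1},\ldots,x_{ld}$, and let $\sigma_1,\ldots,\sigma_d$ be the elementary symmetric polynomials in these variables. Write $x'$ for the other variables. As $F=\sum_{i<l}x_{i1}\cdots x_{id}+\sigma_d$, we have
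$$\big(\CC[x_{ij}]/(F)\big)^\Gamma=\CC[x',\sigma_1,\ldots,\sigma_d]/(F)\simeq\CC[x',\sigma_1,\ldots,\sigma_{d-1}].$$
So $P=X/\Gamma=\Proj\CC[x',\sigma_1,\ldots,\sigma_{d-1}]$ is a weighted projective space of dimension $n$, and the quotient map $\pi\colon X\to P$ satisfies $\pi^*\cO_P(1)=\cO_X(1)$.

Let $v$ be a $G$-invariant divisorial valuation on $X$. Its center $Z$ is irreducible and $G$-stable. The coordinate hyperplanes are permuted transitively by $G$ and have empty intersection, so none of them contains $Z$. Hence $Z$ has a point $z$ with all coordinates nonzero. Rescaling $x_{l1},\ldots,x_{ld}$ by factors with product $1$ is an element of $G$, so we may assume that these $d$ coordinates of $z$ are distinct. Since $\Gamma$ fixes the nonzero coordinate $x_{11}$, the stabilizer of $z$ in $\Gamma$ is trivial. Thus $\pi$ is \'etale at $z$.

Both equalities of Lemma \ref{lemm:quotient} now hold for $v$ and $w=v|_{\CC(P)}$. By Corollary \ref{coro:wps},
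$$A_X(v)=A_P(w)\geq(n+1)\,S(\cO_P(1);w)=(n+1)\,S(\cO_X(1);v)=\frac{ld-1}{ld-d}\,S(-K_X;v).$$
The last fraction exceeds $1$ because $d\geq2$. By Theorem \ref{theo:zhuang}, $X$ is $K$-polystable.
\end{proof}

\end{document}
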